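# Multi-Party Set Reconciliation at the Cost of the Missing Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-party set reconciliation, $n$ parties hold sets $S_1,\dots,S_n$ and each must learn their union $U$. Mitzenmacher and Pagh gave linearly combinable sketches of $O(d)$ words, where $d=|U\setminus\bigcap_i S_i|$. Sending these whole, they reconcile in $O(\phi^{-1}\log n)$ rounds of PUSH-PULL gossip on a graph of conductance $\phi$.

We improve both results to optimal ones. Let $\delta=\max_i|U\setminus S_i|$, which is at most $d$ and can be as small as $d/n$. We give a linearly combinable sketch of $2\delta+1$ field elements, and show that the constant 2 is necessary. For every $b\ge1$, we reconcile in $O(\phi^{-1}(\log n+\delta/b))$ rounds of PUSH-PULL with messages of $O(b)$ words, and we prove a matching lower bound.

We then ask whether the cut bound can be met on every network. It can if the network is known in advance. For unknown networks of bounded depth, the smallest message size at which it can be met is $\Theta(d)$ *bits*. This last lower bound holds for all protocols, linear or not.

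## 1 Introduction

Replicas of a data set drift apart, and from time to time they must be brought back into agreement. Usually each replica lacks only a little. With many replicas, however, the number of items missing somewhere can be large, and even a summary of the discrepancies may not fit in a packet.

Formally, parties $A_1,\dots,A_n$ hold subsets $S_1,\dots,S_n$ of a universe of $u$ keys, and all want $U=\bigcup_iS_i$. We distinguish the *total difference* $d$ from the *deficiency* $\delta$:
$$d=\Big|U\setminus\bigcap_iS_i\Big|,\qquad \delta=\max_i|U\setminus S_i|,\qquad \delta\le d\le n\delta .$$
A *word* has $w=\lceil\log_2(un)\rceil$ bits.

Mitzenmacher and Pagh [21, Theorem 3] showed that the parties can reconcile from linear combinations of Invertible Bloom Lookup Tables (IBLTs) of $O(d)$ words. Intermediate nodes can therefore merge messages without decoding them. They deduced [21, Theorem 5] that $O(\phi^{-1}\log n)$ rounds of PUSH-PULL gossip suffice, with messages of $O(d)$ words. They also observed that their messages are too long by a factor of $n$ when the parties lack disjoint sets of keys, and asked what trade-offs are possible.

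Our first result (Theorem 2) replaces $O(d)$ by $2\delta+1$ and keeps linearity. A party decodes from a single linear combination, and needs to know nothing about the coefficients. The size is optimal, including the leading constant.

Our second result (Theorem 7) removes the need to send a whole sketch at once. With messages of $O(b)$ words, PUSH-PULL reconciles in
$$O\big(\phi^{-1}(\log n+\delta/b)\big)$$
rounds, and this is tight (Theorem 8). Thus the round bound of [21] is attained with messages of $O(1+\delta/\log n)$ words. This gains a logarithmic factor even when $\delta=d$.

Ideally one would have a protocol that is optimal on every network, at every message size. We give one for the case where the pattern of contacts is known in advance (Theorem 3), and prove that otherwise none exists. At bounded depth we locate the threshold. Messages of $O(d)$ bits suffice to meet the cut bound (Theorem 5), while messages of $B\ll d$ bits lose a factor $\Omega(d/B)$ (Theorem 9 and Corollary 10).

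The price of our improvements is local computation, which is polynomial where that of IBLTs is linear.

### 1.1 Related Work

Boral and Mitzenmacher [5] obtained the round bound of [21] with messages of $d+1$ field elements. Their sketches are not linear, and are decoded and re-encoded at each merge. Since their merges are pairwise, their method also works with $O(\delta)$ elements, but every relay must still receive whole sketches.

Recent work has brought the size of sketches for a difference of $d$ keys close to the counting bound, with fast decoding. See Klausen, Pagh and Walzer [16], Xu et al. [23], and Liu et al. [19]. Substituting a better sparse-recovery sketch into [21] leaves the message size proportional to $d$. When $d$ is close to $\delta$, such sketches can be shorter than that of Theorem 2.

Algebraic gossip [8] spreads many indexed messages using random linear combinations. Haeupler [12] analyzed it on general graphs. Each packet there carries one coefficient per message, which is too much for short packets. Haeupler and Karger [13] account for the coefficients in adversarial dynamic networks, and identify the indexing of the messages as a bottleneck. Our protocol does not index the keys.

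If vertices may choose whom to call, other techniques such as spanning trees become available [2, 10]. As in [21], our vertices have no such choice.

The cost of not knowing the network has been determined in a model where the network applies random linear maps [14]. Our lower bound lets the relays compute arbitrary functions.

### 1.2 Background

Characteristic polynomials were introduced to reconciliation by Minsky, Trachtenberg and Zippel [20]. Random combinations of them are familiar in private set operations [15]. Seo, Cheon and Katz [22] compute unions by adding fractions whose denominators are characteristic polynomials, with communication that grows with the sizes of the sets. Badrinarayanan et al. [3] compute intersections with communication governed by $\max_i|S_i\setminus\bigcap_jS_j|$. Theorem 2 combines the representation of [22] with the corresponding degree bound for unions.

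Our short packets use three ideas from network coding: coding within small generations [7], conveying information by a subspace [17], and Haeupler's projection analysis [12]. Recovering a few leftover keys with a second sketch is also a known device [4, 16].

As in [21], we assume that an upper bound $t$, with $1\le t\le u$, is known to all. It bounds $\delta$ unless we say that it bounds $d$. Also as in [21], Sections 4.2 and 4.3 use shared, fully random hash functions. "With high probability" means with probability $1-O(n^{-\beta})$ for any fixed $\beta$, and constants may depend on $\beta$.

## 2 Review: Two Parties

Identify the keys with distinct nonzero elements of a field $\mathbb F_q$, where $q>u$. Define
$$\chi_S(z)=\prod_{x\in S}(1-xz),\qquad \sigma(S)=\frac1{\chi_S(z)}\bmod z^{2t+1}.$$
We regard $\sigma(S)$ as a vector in $\mathbb F_q^{2t+1}$. Inserting or deleting a key takes $O(t)$ field operations.

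A rational function $P/Q$ with $\deg P,\deg Q\le t$ and $Q(0)\ne0$ is determined by its power series modulo $z^{2t+1}$. Indeed, if $P'/Q'$ is another such function with the same truncation, then $PQ'-P'Q$ has degree at most $2t$ and is divisible by $z^{2t+1}$, so it is zero. The extended Euclidean algorithm finds the function in lowest terms in $O(t^2)$ operations. We call this step *reconstruction*.

Given $\sigma(S_1)$, party $A_2$ forms
$$\chi_{S_2}\,\sigma(S_1)\equiv\frac{\chi_{S_2\setminus S_1}}{\chi_{S_1\setminus S_2}}\pmod{z^{2t+1}}.$$
It reconstructs this function and factors the denominator, obtaining $S_1\setminus S_2$ without error. This is the method of [20], written with power series.

Although $A_2$ lacks at most $t$ keys, about $2t$ field elements are needed.

**Proposition 1.** *Let $u$ be even and $t\le u/2$. Suppose that one $\ell$-bit message from $A_1$ lets $A_2$ find $S_1\cup S_2$, with error probability at most $1/u$, whenever $\delta\le t$. Then $\ell\ge(2t-1)\log_2\frac u{2t}-1$, even with shared randomness.*

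*Proof.* Fix a set $S_0$ of $u/2$ keys. Consider the sets $S_1=(S_0\setminus X)\cup Y$, where $X\subseteq S_0$ has $t$ keys and $Y$ consists of $t-1$ keys outside $S_0$. For each $y\in S_0$, run the decoder on the same message with $S_2=S_0\setminus\{y\}$. Each of these instances has $\delta\le t$. Its union reveals $Y$, and contains $y$ exactly when $y\notin X$.

All $u/2$ runs are correct with probability at least $1/2$. So for some fixing of the coins, at least half of the sets $S_1$ can be recovered from their messages. Hence
$$2^\ell\ge\frac12\binom{u/2}{t}\binom{u/2}{t-1}\ge\frac12\Big(\frac u{2t}\Big)^{2t-1}.\qquad\blacksquare$$

## 3 A Linear Sketch for $n$ Parties

The reason for taking reciprocals is the identity
$$\frac1{\chi_{S_i}}=\frac{\chi_{U\setminus S_i}}{\chi_U}.$$
All $n$ reciprocals lie in the space $\{P/\chi_U:\deg P\le\delta\}$. No party knows this space, but its dimension is only $\delta+1$, and linear combinations stay inside it.

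Each party $A_i$ privately draws a uniform $\rho_i\in\mathbb F_q\setminus\{0\}$. Its sketch is $Y_i=\rho_i\,\sigma(S_i)$.

**Theorem 2.** *Let $t\ge\delta$. Let $\alpha_1,\dots,\alpha_n\in\mathbb F_q$ be any coefficients independent of $\rho_1,\dots,\rho_n$, and let $I=\{i:\alpha_i\ne0\}$. From its own set and the $2t+1$ field elements $Z=\sum_i\alpha_iY_i$, party $A_j$ can compute a subset of $\bigcup_{i\in I}S_i\setminus S_j$. With probability at least $1-t/(q-1)$, it obtains this entire set.*

*Proof.* The polynomial $P=\sum_i\alpha_i\rho_i\,\chi_{U\setminus S_i}$ has degree at most $t$, and
$$\chi_{S_j}Z\equiv\frac{P}{\chi_{U\setminus S_j}}\pmod{z^{2t+1}}.$$
The denominator also has degree at most $t$, so $A_j$ can reconstruct this function. It outputs the keys $x$ for which $1/x$ is a pole. These are exactly the $x\in U\setminus S_j$ with $P(1/x)\neq0$.

For $x\in U$, the value $\chi_{U\setminus S_i}(1/x)$ is nonzero exactly when $x\in S_i$. If no party in $I$ holds $x$, then $P(1/x)=0$. Otherwise $P(1/x)$ is a nonzero linear form in the $\rho_i$, and vanishes with probability at most $1/(q-1)$. A union bound over $U\setminus S_j$ finishes the proof. $\blacksquare$

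Take $q$ to be a power of two with $ut<q\le2ut$. The error probability is then at most $1/u$, and the sketch has at most $(2t+1)\log_2(2ut)$ bits. By Proposition 1, this is optimal within a factor $1+o(1)$ when $t\to\infty$ and $t=u^{o(1)}$.

On a tree, we add the sketches toward the root and send the sum back down. Each edge carries $2t+1$ field elements in each direction. If some parties drop out, the others still obtain the union of their own sets, without knowing how many took part. In the closing example of [21], each party lacks $t$ keys that all the others hold. There the IBLT has size $\Theta(nt)$, while ours remains $2t+1$.

## 4 Network Coding with Short Messages

From now on $n$ counts the vertices of a network. Some are parties, and the rest are relays with no set.

A *schedule* is a finite list of *contacts*. Each contact lets one vertex send one message to another in a given round. The schedule is independent of the protocol's coins. A *path* is a sequence of contacts in strictly increasing rounds, each starting where the previous one ends. The *depth* of the schedule is the largest number of contacts on a path.

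The schedule has *flow $k$ into* a party $v$ if every other party has $k$ contact-disjoint paths to $v$. Paths of different parties may overlap.

Suppose that some party has at most $k$ disjoint paths to $v$. By Menger's theorem, at most $k$ contacts meet all its paths to $v$. Give that party an arbitrary set of $t$ keys, and give everyone else the empty set. For fixed coins, the messages on those contacts determine the output of $v$. So success probability $1/2$ with $B$-bit messages requires
$$kB\ge t\log_2(u/t)-1. \tag{1}$$
We call (1) the *cut bound*.

### 4.1 Set Reconciliation on Known Networks

A sum can be computed at one receiver at the min-cut rate; see [1]. Linearity lets us apply this to our sketch, even if no relay ever sees a whole sketch. We include the proof, which follows Koetter and Médard [18].

**Theorem 3.** *Let $t\ge\delta$ and $q>\max(u,n)$. Suppose the schedule is known to all vertices and has flow $k$ into $v$. Then $v$ can learn $U$ with probability at least $1-t/(q-1)$, using messages of $\lceil(2t+1)/k\rceil$ elements of $\mathbb F_q$.*

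*Proof.* Each party $A_i\ne v$ supplies a column $X_i$ of $k$ blocks, each the length of a message. Every message is a linear combination of the sender's own blocks and the messages it received earlier. At the end, $v$ forms $k$ linear combinations of the messages it received. The result is $\sum_iC_iX_i$, where each $C_i$ is a $k\times k$ matrix of polynomials in the coefficients used.

Routing along the $k$ disjoint paths of $A_i$ makes $C_i$ the identity, so $\det C_i$ is a nonzero polynomial. A given coefficient occurs at most once on any path, and the paths using it split into a part before it and a part after it. Its contribution to $C_i$ is therefore that coefficient times a matrix of rank at most one. Hence $\det C_i$ has degree at most one in each variable.

The product of the determinants has degree less than $q$ in each variable, so some assignment makes every $C_i$ invertible. Fix such an assignment. Party $A_i$ cuts $Y_i$ into $k$ blocks, padding with zeros, and supplies $X_i=C_i^{-1}Y_i$. Then $v$ obtains the sum of the other parties' sketches, and Theorem 2 applies. $\blacksquare$

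This is within a factor $2+o(1)$ of (1) on every schedule, provided $k=o(t)$, $t=u^{o(1)}$ and $n\le u$.

### 4.2 Set Reconciliation on Unknown Networks

A protocol is *oblivious* if each vertex knows nothing of the schedule beyond its own contacts so far. This knowledge includes their rounds and the names of the vertices at the other end. An oblivious party cannot invert $C_i$. We therefore encode the keys in the *span* of the packets, which does not depend on how they are mixed.

**The packets.** In this subsection $t\ge d$. Fix an integer constant $c\ge6$ and an integer $g$ with $1\le g\le w$, and put $r=cg$. View keys as nonzero vectors in $\mathbb F_2^w$. We use three independent hash functions. The first assigns each key to one of $\lceil t/g\rceil$ buckets. The others give vectors $\gamma(x)\in\mathbb F_2^{2r}$ and $H(x)\in\mathbb F_2^{2cw}$. Write $\psi(x)=(x,H(x))$.

For each bucket, party $A_i$ forms the $2r$ binary rows
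$$R_{ij}=\Big(e_j,\ \sum_{x}\gamma_j(x)\,\psi(x)\Big),\qquad j=1,\dots,2r.$$
Here $e_j\in\mathbb F_2^{2r}$ is the $j$th unit vector, and the sum is over the keys of $S_i$ in the bucket. A row has $O(w)$ coordinates.

**Transmission.** Let $\kappa\ge2$ be a power of two. For each bucket, a vertex keeps the $\mathbb F_\kappa$-span of its own rows and the packets it has received. To serve a bucket on a contact, it sends a fresh uniformly random vector of this span.

**Listing.** For each bucket, a party computes the binary space of all binary vectors $y$ such that $(0,y)$ lies in its span. If this space has dimension at most $r$, the party enumerates it, and lists every key $x$ for which it contains $\psi(x)$.

**Lemma 4.** *With probability at least $1-2^{-cw}$, no party lists a key outside $U$.*

*Moreover, fix a party $v$, and suppose each contact serving a bucket is deleted independently with probability $1/\kappa$. Assume that for every bucket and every other party, the probability that no path from that party to $v$ survives is at most $\pi$. (The schedule may be random.) Then in the actual protocol, $v$ fails to list any given key of $U\setminus\bigcap_iS_i$ with probability at most*
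$$2\cdot2^{-cg}+\kappa^{3cg}\,\pi .$$

*Proof.* Fix a bucket, and let $D$ be the set of keys of $U\setminus\bigcap_iS_i$ in it. Let $V$ be the binary span of all parties' rows, and let $V_0=\{y:(0,y)\in V\}$. The vectors $(0,y)$ in $V$ are spanned by the differences $R_{ij}-R_{i'j}$, and keys held by everyone cancel from these. Thus
$$V_0\subseteq\operatorname{span}\psi(D),\qquad\dim V\le2r+|D|.$$
The binary vectors in the $\mathbb F_\kappa$-span of $V$ are exactly those of $V$. So every party searches a subspace of $V_0$.

*False keys.* If a key $y\notin D$ is listed, then $\psi(y)=\sum_{x\in X}\psi(x)$ for some $X\subseteq D$. The set $X$ determines $y$. Since $y\notin D$, the $H$-parts agree with probability $2^{-2cw}$. The variable $|D|$ is binomial with mean at most $g$, so $\mathbb E\,2^{|D|}\le e^g$. Summing over buckets, the probability of any false key is at most $te^g2^{-2cw}\le2^{-cw}$.

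*Good buckets.* Call the bucket *good* if $|D|\le r$ and the vectors $\gamma(x)$, $x\in D$, are linearly independent. Since $r\ge6g$, a Chernoff bound shows that a given key shares its bucket with $r$ or more other keys of the difference with probability at most $2^{-r}$. Given $|D|\le r$, a linear dependence has probability at most $2^r2^{-2r}$. So a given key lies in a bad bucket with probability at most $2\cdot2^{-r}$.

Let the bucket be good, and let $x\in D$. Choose $i,i'$ with $x\in S_i\setminus S_{i'}$. Choose $\theta\in\mathbb F_2^{2r}$ with $\theta\cdot\gamma(x)=1$ and $\theta\cdot\gamma(y)=0$ for all other $y\in D$. Then
$$\sum_j\theta_j(R_{ij}-R_{i'j})=(0,\psi(x)).$$
Also $\dim V_0\le r$. Hence a party that holds the whole span of $V$ lists all of $D$.

*Delivery.* We use the projection argument of [12]. Fix the hash functions and a good bucket. If $v$ does not end with the whole $\mathbb F_\kappa$-span of $V$, then some nonzero linear functional $\mu$ on that span vanishes on everything $v$ holds. There are fewer than $\kappa^{3r}$ such functionals.

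Fix one, and call a vertex *informed* if it holds a vector outside $\ker\mu$. Some party is informed at the start. A packet from an informed vertex lies outside $\ker\mu$ with probability $1-1/\kappa$, independently of the past and of the other packets in the round. The informed set thus grows like a rumor whose transmissions are lost with probability $1/\kappa$. So $v$ stays uninformed with probability at most $\pi$. A union bound over $\mu$ completes the proof. $\blacksquare$

**Theorem 5.** *Let $t\ge d$ and $L\ge1$. There is an oblivious protocol with messages of $O((t+w)\log(2L))$ bits, and a number $k=O(w)$, with the following property. On every schedule of depth at most $L$ with flow $k$ into a party $v$, that party learns $U$ with high probability.*

*Proof.* Take $g=w$ and $k=8cw$. Let $\kappa$ be the least power of two that is at least $\max(2,L^2)$. Serve every bucket on every contact, which gives the stated message size.

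A path loses a contact with probability at most $L/\kappa\le\kappa^{-1/2}$, and disjoint paths behave independently. So we may take $\pi=\kappa^{-4cw}$. By Lemma 4, the failure probability is at most $(1+3t)2^{-cw}$, which is $O(n^{-\beta})$ for large $c$. $\blacksquare$

For constant $L$, $t\ge w$ and $u\ge\max(n,t^2)$, this meets the cut bound (1) within a constant factor. Each message has only $O(t)$ bits.

### 4.3 Set Reconciliation by Gossip

In each round of PUSH-PULL on a connected graph, every vertex calls a uniformly random neighbor, and one message passes in each direction of each call. The conductance $\phi$ is the minimum of $|\partial X|/\operatorname{vol}(X)$ over nonempty vertex sets $X$ with at most half the total volume. Here $\partial X$ is the set of edges leaving $X$, and $\operatorname{vol}(X)$ is the sum of the degrees in $X$.

Let $T\ge\log_2n$ be an integer such that, for any two vertices $s$ and $v$, a run of $T$ rounds contains a path from $s$ to $v$ with probability at least $1-1/n$. Giakkoupis [11] proved that PUSH-PULL spreads a rumor from any vertex to all others in $O(\phi^{-1}\log n)$ rounds with high probability. So we can take $T=O(\phi^{-1}\log n)$. Since $\phi\ge n^{-2}$, we may always assume $T=O(n^2\log n)$. Like the stopping time in [21], $T$ is known to the vertices.

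We will code over $\mathbb F_2$, so we first show that losing half the messages costs only a constant factor.

**Lemma 6.** *Suppose each contact is deleted independently with probability $1/2$. For every integer $j\ge1$, a run of $8jT$ rounds contains a surviving path from $s$ to $v$, except with probability at most $n^{-j/2}$.*

*Proof.* Disjoint runs are independent, so take $j=1$. Fix the schedule and the deletions in all rounds but one. A path uses at most one contact of the remaining round. So either a path survives regardless of this round, or one survives exactly when at least one contact in a certain set of its contacts does.

If that set is nonempty, the latter event has probability at least $1/2$. It would have probability exactly $1/2$ if a single fair coin kept or deleted the whole round. Switching this round to a single coin therefore cannot increase the probability of success.

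Switch all the rounds, one at a time. The surviving rounds are now ordinary independent rounds. By Hoeffding's inequality, fewer than $T$ of them survive with probability at most $e^{-9T/4}\le n^{-3}$. The failure probability is thus at most $n^{-1}+n^{-3}\le n^{-1/2}$. $\blacksquare$

**Theorem 7.** *Let $t\ge\delta$. For every integer $b\ge1$, PUSH-PULL with messages of $O(b)$ words lets all parties learn $U$, with high probability, in*
$$O\Big(T+\frac{T}{\log n}\cdot\frac tb\Big)$$
*rounds. In particular, $O(\phi^{-1}(\log n+t/b))$ rounds suffice. The protocol is oblivious and uses polynomial local computation.*

*Proof.* We may assume $b\le t$. Steps 1 and 2 treat the case $t\ge d$, and Step 3 reduces the general case to it.

*Step 1: recovering all but $b$ keys.* Put $K=\lceil t/b\rceil$. Use the packets of Section 4.2 with $\kappa=2$ and $g=\lceil\log_2(nK)\rceil\le w$. Serve the buckets in batches of $b$, so that messages have $O(b)$ words. By Lemma 6, running each batch for $O(Tg/\log n)$ rounds gives $\pi\le2^{-4cg}$.

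There are at most $1+K/g$ batches. The number of rounds is therefore
$$O\big(T(g+K)/\log n\big)=O(T+TK/\log n).$$
Listing enumerates at most $2^{cg}=(nK)^{O(1)}$ vectors per bucket.

Each party adds the keys it lists to its set. By Lemma 4, with high probability none of them is false, and a party misses any given key with probability at most $3(nK)^{-c}$. By Markov's inequality, it misses more than $b$ keys with probability at most $3K(nK)^{-c}\le3n^{-c}$. For large $c$, the deficiency is now at most $b$ with high probability.

*Step 2: recovering the rest.* Use the sketch of Theorem 2, with $b$ in place of $t$, over a field of size $q=2^{c'w}$ for a large constant $c'$. This sketch fits in one message. We spread it as in [21]. Each vertex keeps one vector, initially its sketch, or zero for a relay. On each contact it sends this vector times a fresh uniform scalar, and it adds in whatever it receives.

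After $O(T)$ rounds, with high probability there is a path from every vertex to every other. Condition on such a schedule. The coefficient of $Y_i$ at another party $A_j$ is the sum, over paths from $A_i$ to $A_j$, of the product of the scalars on the path. Distinct paths give distinct monomials, so this is a nonzero polynomial of degree $O(T)$. By the Schwartz–Zippel lemma, all these coefficients are nonzero except with probability $O(n^2T/q)$. By Theorem 2, every party then learns $U$, except with probability $nb/(q-1)$. Both terms are $O(n^{-\beta})$ for large $c'$.

*Step 3: replacing $d$ by $\delta$.* Now assume only $t\ge\delta$. Each party draws a random label of $O(\log n)$ bits, and for $O(T)$ rounds all vertices forward the least label they have seen. With high probability this elects a unique leader $A_\ell$.

The leader writes $\sigma(S_\ell)$, computed over $\mathbb F_{2^w}$, as a set of $2t+1$ pairs (position, value). The other parties take the empty set. This auxiliary instance has total difference $2t+1$ and keys of $O(w)$ bits. So Steps 1 and 2 deliver $\sigma(S_\ell)$ to all parties within the stated bounds.

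Both $S_j\setminus S_\ell$ and $S_\ell\setminus S_j$ have at most $t$ keys. As in Section 2, each $A_j$ can therefore replace $S_j$ by $S_j\cup S_\ell$. The union is unchanged, and the intersection now contains $S_\ell$. The total difference is thus at most $|U\setminus S_\ell|\le t$. A second run of Steps 1 and 2, with fresh randomness, finishes the proof. $\blacksquare$

For $b\ge t/\log n$ the bound is $O(T)$. If all vertices are parties, any protocol with failure probability at most $1/(2n)$ must run long enough for each pair to be joined by a path with probability $1-1/n$. So in this range, with the least admissible $T$, the theorem is optimal on every graph up to a constant factor and an additive $O(\log n)$.

In terms of conductance, it is optimal for every $b$.

**Theorem 8.** *Fix $\epsilon>0$. Let $n$ be large, $n^{-1+\epsilon}\le\phi\le1$, $u\ge\max(n,t^2)$ and $b\ge1$. There is a graph with $\Theta(n)$ vertices and conductance $\Omega(\phi)$ on which the following holds. Every PUSH-PULL protocol with $b$-word messages that succeeds with probability $3/4$ on all inputs with $d\le t$ needs $\Omega(\phi^{-1}(\log n+t/b))$ rounds.*

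*Proof.* Let $s=\lceil1/\phi\rceil$. It suffices to give a graph for each of the two terms.

The first term is the known diameter bound [6]. Take a cubic expander on $\Theta(n/s)$ vertices, and subdivide each edge into a path of length $s$. Consider a cut of $j$ edges. By expansion, the side with fewer original vertices has $O(j)$ of them. It therefore meets $O(j)$ subdivided edges and has volume $O(js)$. So the conductance is $\Omega(1/s)$. The diameter is $\Omega(s\log(n/s))=\Omega(s\log n)$, and reconciliation takes at least that long.

For the second term, take stars with $s$ and $n$ leaves, and join their centers by an edge. The conductance is at least $1/(2s+1)$. The joining edge is called at most $2/s$ times per round in expectation. So with probability at least $7/8$, it is called at most $16R/s$ times in $R$ rounds.

Give one center a uniformly random set of $t$ keys, and give everyone else the empty set. The other center is correct with probability at most
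$$\frac18+2^{16Rbw/s}\Big/\binom ut .$$
Hence $16Rbw/s\ge t\log_2(u/t)-1=\Omega(tw)$, and $R=\Omega(st/b)$. $\blacksquare$

### 4.4 A Limit on Unknown Networks

Theorem 3 meets the cut bound with messages as short as one field element, while Theorem 5 needs about $t$ bits. We now show that this difference is unavoidable.

The idea is that a $B$-bit message cannot be sensitive to many more than $B$ of the sources that may have influenced it. This is the distributional stability principle, as used by Drucker [9]. We hide one source among a fresh group of others at each of $h$ levels. A second-order Taylor estimate shows that its influence shrinks by a further factor at every level.

**Theorem 9.** *Let $h,k,t,B$ be positive integers with $t\le u$, and put*
$$\lambda=\big(2^{11}h^2B/t\big)^{1/4},\qquad s=k\,(t\lambda^{-h})^h.$$
*Suppose $\lambda\le1/2$ and $n\ge4s^6$. For every oblivious protocol with $B$-bit messages, there are an input with $d\le t$ and a schedule of depth $2h+2$, with flow $k$ into a party $v$, on which $v$ fails with probability at least*
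$$\tfrac38\,(1-2\lambda^h)^k-n^{-1/2}.$$
*The protocol may use shared and private randomness and unlimited computation.*

*Proof.* We choose the input and the schedule at random, independently of the coins, and bound the average error.

*The instance.* The parties are $v$, whose set is empty, and sources $1,\dots,t$. Independently for each source $x$, the set $S_x$ is $\{x\}$ or $\emptyset$ with equal probability. From the relays, form disjoint pools $W_0,W_1,\dots,W_t$, each of size at least $n/(4t)$. In round 1, every source $x$ contacts every vertex of $W_x$.

Let $m=\lfloor t/h\rfloor\ge t/(2h)$. Choose uniformly at random disjoint groups $G_1,\dots,G_h$ of $m-1$ sources each, and a *target* source $\tau$ outside them. Let $M_j=\lceil m\lambda^{2-j}/4\rceil$. Since $(m\lambda)^4\ge2^{10}$, the quantity being rounded is at least 1, and so
$$\lambda^{2-j}/4\ \le\ M_j/m\ \le\ \lambda^{2-j}/2. \tag{2}$$

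We define random *gadgets*. Each has a level, an output vertex, and a type, which is a source or 0. A level-0 gadget of type $x$ is a uniformly random vertex of $W_x$. A level-$j$ gadget of type $x$ is built as follows.

1. Draw fresh fair bits $\xi_y$ for $y\in G_j$.
2. Choose $M_j$ types. The first is $x$. Each of the others is, independently, $y\in G_j$ with probability $\xi_y/m$, and 0 with the remaining probability.
3. Build independent level-$(j-1)$ gadgets of these types, and draw uniform vertices $p,p'\in W_0$.
4. In round $2j$, the $M_j$ output vertices contact $p$. In round $2j+1$, vertex $p$ contacts $p'$, which is the new output vertex.

Build $k$ independent level-$h$ gadgets of type $\tau$. Their output vertices contact $v$ in round $2h+2$. In each of the next $k$ rounds, every source other than $\tau$ contacts $v$ directly.

Since $M_j+2\le t\lambda^{-h}$, at most $s$ vertices are drawn in all. Two of them coincide with probability at most $2ts^2/n\le n^{-1/2}$. If none do, the schedule has depth $2h+2$. It also has flow $k$ into $v$, because each of the $k$ gadgets contains a path from $\tau$.

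We analyze the idealized experiment in which repeated draws act as separate copies of a vertex. If repeated names leave a message undefined, it is the zero string. This changes the error probability by at most $n^{-1/2}$.

*One level.* Fix all coins, the input, the groups and the target. The *view* of an output vertex consists of its name and, if it received a message, that message and the sender's name. Let $P_j^x$ be the law of this view for a level-$j$ gadget of type $x$. It does not depend on the groups after $G_j$, or on which source is the target. Put
$$\nu_j=P_j^\tau-P_j^0,$$
and write $\|\cdot\|$ for the $\ell_1$ norm.

Fix $j\ge1$ and write $M=M_j$. The view of $p'$ is obtained from the $M$ views below it by a channel $F$, which includes the random choice of $p$ and $p'$. Because the protocol is oblivious, $F$ does not depend on the types or on $\xi$, and it is symmetric in its $M$ arguments. Extend $F$ linearly to signed measures, on which it does not increase the norm. Define
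$$\mu_\xi=P_{j-1}^0+\frac1m\sum_{y\in G_j}\xi_y\big(P_{j-1}^y-P_{j-1}^0\big),\qquad f(z)=\mathbb E_\xi\,F\big((\mu_\xi+z\nu_{j-1})^{\otimes M}\big).$$

By construction, $P_j^x=\mathbb E_\xi F(P_{j-1}^x\otimes\mu_\xi^{\otimes(M-1)})$. Symmetry then gives $f'(0)=M\nu_j$. For $0\le z\le1/m$, the measure $\mu_\xi+z\nu_{j-1}$ is a probability distribution, since $|G_j|=m-1$. So $\|f''(z)\|\le M^2\|\nu_{j-1}\|^2$ on this interval. With $\Delta_j=f(1/m)-f(0)$, Taylor's theorem gives
$$\|\nu_j\|\ \le\ \frac mM\,\|\Delta_j\|+\frac M{2m}\,\|\nu_{j-1}\|^2. \tag{3}$$

*The term $\Delta_j$ is usually small.* Condition only on the coins, the input, $G_1,\dots,G_{j-1}$, and the set $G=G_j\cup\{\tau\}$. The target is then uniform in $G$.

Consider an auxiliary experiment. Draw fair bits $\xi_y$ for all $y\in G$. Apply $F$ to $M$ independent samples from
$$P_{j-1}^0+\frac1m\sum_{y\in G}\xi_y\big(P_{j-1}^y-P_{j-1}^0\big),$$
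and call the result $Z$. This experiment does not depend on which member of $G$ is the target. Let $\Delta^y$ be the law of $Z$ given $\xi_y=1$, minus its law given $\xi_y=0$. Then $\Delta_j=\Delta^\tau$.

The view $Z$ consists of two names that are independent of $\xi$, and a $B$-bit message. Since the bits $\xi_y$ are independent, the mutual informations, measured in nats, satisfy
$$\sum_{y\in G}I(Z;\xi_y)\le I(Z;\xi)\le B\ln2 .$$
Each of the two conditional laws is at distance $\|\Delta^y\|/2$ from the law of $Z$. Pinsker's inequality therefore gives $I(Z;\xi_y)\ge\|\Delta^y\|^2/8$. Averaging over the target, we get $\mathbb E\|\Delta_j\|^2\le6B/m$. By Markov's inequality,
$$\Pr\big[\|\Delta_j\|>\lambda^2/4\big]\le\frac{96B}{m\lambda^4}\le\frac1{8h}.$$

So with probability at least $7/8$ we have $\|\Delta_j\|\le\lambda^2/4$ for every $j$. In that case $\|\nu_j\|\le2\lambda^j$ for every $j$. This is trivial for $j=0$. For the inductive step, (2) shows that each term on the right of (3) is at most $\lambda^j$.

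*The receiver errs.* Flipping $S_\tau$ between $\{\tau\}$ and $\emptyset$ preserves the joint distribution of coins, input, groups and target. So with probability at least $3/4$, the bound $\|\nu_h\|\le2\lambda^h$ holds both before and after the flip.

A gadget of type 0 contains no vertex of $W_\tau$, so the flip does not change $P_h^0$. The two versions of $P_h^\tau$ are then within total variation distance $2\lambda^h$. We can thus couple the two executions so that all $k$ output views agree with probability at least $(1-2\lambda^h)^k$.

The direct messages from the other sources do not depend on $S_\tau$. When the output views agree, $v$ therefore gives the same answer on both inputs, and is wrong on one of them. Its average error in the idealized experiment is at least $\frac38(1-2\lambda^h)^k$. Discarding the outcomes with repeated draws, and averaging over the rest, gives the required input and schedule. $\blacksquare$

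**Corollary 10.** *Let $n$ be large, $t\le n^{1/200}$ and $B\le2^{-21}t$. Suppose an oblivious protocol with $B$-bit messages lets $v$ learn $U$ with probability $1-1/n$, for all inputs with $d\le t$ and all schedules of depth at most 18 with flow $k$ into $v$. Then*
$$k=\Omega\big((t/B)^2\log n\big).$$

*Proof.* We may assume $k\le t^2\log n$. Take $h=8$, so that $\lambda\le1/2$ and $\lambda^8=(2^{17}B/t)^2$. Then $s\le t^{26}\log n$, and $4s^6\le n$ for large $n$. Theorem 9 gives $\frac38(1-2\lambda^8)^k\le2n^{-1/2}$. Hence $k=\Omega(\lambda^{-8}\log n)$. $\blacksquare$

To compare the bounds, let $n\le u\le n^{O(1)}$ and $t\le n^{1/200}$, and let $B$ be at least a large constant times $\log n$. With the schedule known, flow $O((t/B)\log n)$ suffices by Theorem 3. For $B\le2^{-21}t$, an oblivious protocol needs $\Omega(t/B)$ times as much. By Theorem 5, this loss disappears at some $B=O(t)$. So at any constant depth of at least 18, the least message size at which an oblivious protocol meets the cut bound within a constant factor is $\Theta(t)$ bits.

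## 5 Conclusion

The cost of multi-party reconciliation is governed by the number of keys that a single party lacks, even when relays may only take linear combinations. For PUSH-PULL we have determined the trade-off between rounds and message size in terms of conductance. For arbitrary schedules, the cut bound is attainable if the schedule is known, and we have found how long messages must be at bounded depth if it is not.

Three questions remain. At large depth $L$, Theorem 5 and Corollary 10 differ by a factor $\log L$ in message size. The schedules of Theorem 9 are adversarial, so it does not rule out an oblivious PUSH-PULL protocol that is optimal on every graph when $b\ll\delta/\log n$. Finally, we do not know whether a linearly combinable sketch of $O(\delta)$ words can have the constant update time and linear decoding time of an IBLT.

## References

1. R. Appuswamy, M. Franceschetti, N. Karamchandani, K. Zeger. Network coding for computing: cut-set bounds. *IEEE Trans. Inf. Theory*, 2011.
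2. C. Avin, M. Borokhovich, K. Censor-Hillel, Z. Lotker. Order optimal information spreading using algebraic gossip. *PODC*, 2011.
3. S. Badrinarayanan, P. Miao, S. Raghuraman, P. Rindal. Multi-party threshold private set intersection with sublinear communication. *PKC*, 2021.
4. D. Belazzougui, G. Kucherov, S. Walzer. Better space-time-robustness trade-offs for set reconciliation. 2024.
5. A. Boral, M. Mitzenmacher. Multi-party set reconciliation using characteristic polynomials. arXiv:1410.2645, 2014.
6. F. Chierichetti, S. Lattanzi, A. Panconesi. Almost tight bounds for rumour spreading with conductance. *STOC*, 2010.
7. P. Chou, Y. Wu, K. Jain. Practical network coding. *Allerton*, 2003.
8. S. Deb, M. Médard, C. Choute. Algebraic gossip: a network coding approach to optimal multiple rumor mongering. *IEEE Trans. Inf. Theory*, 2006.
9. A. Drucker. New limits to classical and quantum instance compression. *FOCS*, 2012.
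10. F. Dufoulon, W. K. Moses Jr., G. Pandurangan. Fast gossip-based rumor spreading using small messages. arXiv:2605.14376, 2026.
11. G. Giakkoupis. Tight bounds for rumor spreading in graphs of a given conductance. *STACS*, 2011.
12. B. Haeupler. Analyzing network coding gossip made easy. *STOC*, 2011.
13. B. Haeupler, D. Karger. Faster information dissemination in dynamic networks via network coding. *PODC*, 2011.
14. M. Jafari Siavoshani, S. Mohajer, C. Fragouli, S. Diggavi. On the capacity of non-coherent network coding. arXiv:1001.1658, 2010.
15. L. Kissner, D. Song. Privacy-preserving set operations. *CRYPTO*, 2005.
16. J. Klausen, R. Pagh, S. Walzer. Stuffed IBLTs: optimal linear multiset sketches. arXiv:2609.17487, 2026.
17. R. Koetter, F. Kschischang. Coding for errors and erasures in random network coding. *IEEE Trans. Inf. Theory*, 2008.
18. R. Koetter, M. Médard. An algebraic approach to network coding. *IEEE/ACM Trans. Netw.*, 2003.
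19. T. Liu, R. Xu, T. Yang, K. Zhou. Linear set reconciliation with $O(d)$ additive redundancy. arXiv:2611.11409, 2026.
20. Y. Minsky, A. Trachtenberg, R. Zippel. Set reconciliation with nearly optimal communication complexity. *IEEE Trans. Inf. Theory* 49(9):2213–2218, 2003.
21. M. Mitzenmacher, R. Pagh. Simple multi-party set reconciliation. *Distributed Computing* 31(6):441–453, 2018. Theorem numbers refer to arXiv:1311.2037.
22. J. H. Seo, J. H. Cheon, J. Katz. Constant-round multi-party private set union using reversed Laurent series. *PKC*, 2012.
23. R. Xu, K. Zhou, J. Xu, J. Guo, B. Xian, K. Yang, Y. Cui, T. Yang. Toward optimal time-space tradeoffs for set reconciliation. arXiv:2609.14442, 2026.
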